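\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\np}{{\sf NP}}
\newcommand{\apx}{{\sf APX}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\mfd}{mfd}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\ex}{ex}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem*{restatedA}{Theorem~\ref{thm:reduction} (restated)}
\newtheorem*{restatedB}{Theorem~\ref{thm:gap} (restated)}

\begin{document}

\title{Flow decompositions via sparse labelings\\ and a polynomial inapproximability bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Transcript assembly and network routing both lead to the minimum flow decomposition (MFD) problem: write a given flow in an acyclic digraph as a weighted sum of as few source-to-sink paths as possible. Vatinlen et al.~(EJOR 2008) proved the problem \np-hard, and Hartman et al.~(INFOCOM 2012) proved it \apx-hard. It has remained open whether a constant, or even a polylogarithmic, approximation ratio can be achieved.

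We answer this question in the negative. We reduce to MFD a problem on sparse fractional labelings. We obtain: (i) a polynomial gap theorem for such labelings, proved with lossless expanders; (ii) a constant $\alpha>0$ such that MFD is \np-hard to approximate within $m^{\alpha}$ on digraphs with $m$ arcs, even if the value of the flow is at most $m$; (iii) a polynomial inapproximability bound for minimum Birkhoff--von Neumann decompositions; and (iv) an algorithm that accounts for a $1-\eta$ fraction of the flow on every arc using at most $10/\eta$ times the optimal number of paths. Since ratio $m$ is trivial, the best ratio achievable for MFD is $m^{\Theta(1)}$, unless ${\sf P}=\np$.
\end{abstract}

\section{Introduction}

Every flow in an acyclic digraph is a sum of weighted paths from the source to the sink, usually in many ways. In RNA sequencing the paths are transcripts, the weights are their abundances, and only the sum is observed~\cite{TKRM}. In a communication network the paths are routes, each of which has to be maintained~\cite{VCCM,HHKRS}. In both cases one looks for a representation with few paths. We begin with the terminology.

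\begin{definition}
A \emph{network} $(G,c)$ is an acyclic digraph $G$, possibly with parallel arcs, together with a \emph{source} $s$ that no arc enters, a \emph{sink} $t$ that no arc leaves, and a positive integer \emph{capacity} $c(e)$ for each arc $e$. A \emph{packing} $\cP$ is a set of $s,t$-paths $P$ with positive real weights $a_P$ such that the \emph{load} $\sum_{P\ni e}a_P$ of each arc $e$ is at most $c(e)$. Its \emph{size} is the number of paths and its \emph{value} is the sum of their weights. It is \emph{integral} if all weights are integers.
\end{definition}

\begin{definition}
A \emph{flow network} is a network $(G,f)$ in which, at every vertex other than $s$ and $t$, the entering arcs and the leaving arcs have the same total capacity. We write $|f|$ for the total capacity of the arcs leaving $s$. A \emph{decomposition} is a packing in which every arc $e$ has load $f(e)$.
\end{definition}

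Let $\mfd(G,f)$ be the minimum size of an integral decomposition, and let $\mfd_{\mathbb R}(G,f)$ be the minimum size of an arbitrary one.

\begin{center}
\fbox{\parbox{0.95\linewidth}{\noindent
{\sc MinimumFlowDecomposition (MFD):}\\[.8ex]
\begin{tabular}{rl}
{\em Input:} & A flow network $(G,f)$.\\
{\em Task:} & Compute an integral decomposition of size $\mfd(G,f)$.
\end{tabular}}}
\end{center}

We also consider the analogous problem for the Birkhoff--von Neumann theorem, whose study goes back to Brualdi~\cite{Brualdi}.

\begin{center}
\fbox{\parbox{0.95\linewidth}{\noindent
{\sc MinimumBirkhoffDecomposition (MBD):}\\[.8ex]
\begin{tabular}{rl}
{\em Input:} & A rational doubly stochastic matrix $X$.\\
{\em Task:} & Write $X$ as a convex combination of the fewest permutation matrices.
\end{tabular}}}
\end{center}

Suppose that $G$ has $m$ arcs. Repeatedly removing a path with the largest weight it can carry gives a decomposition of size at most $m$. On the other hand, an \emph{antichain} of arcs, that is, a set of arcs no two of which lie on a common path, needs one path for each of its members. By Dilworth's theorem~\cite{Dilworth}, the largest antichain determines how many paths are needed just to cover all arcs. This number, the \emph{width}, underlies the recent approximation algorithms for MFD~\cite{Width,GJMT}. Their guarantees are logarithmic only on restricted digraphs or when negative weights are allowed. The aim of this paper is to determine what is possible in general.

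\medskip
\noindent{\bf Our results and techniques.}
Hujdurovi\'c, Husi\'c, Milani\v c, Rizzi, and Tomescu~\cite{HHMRT} refined Dilworth's theorem by letting a chain pay for its heaviest element, and by charging the chains of a partition to antichains of different weights. A similar price can be defined for flows by giving an arc $e$ the weight $1/f(e)$. A path that touches a thin arc is then expensive per unit of flow. Such paths can be shared among many copies of a gadget arranged in a chain, whereas the paths that enter the copies through an antichain cannot. We obtain the following results.
\begin{itemize}
\item We reduce to MFD the problem of distinguishing a system of packing constraints that has an integral solution from one that has no sparse fractional solution, even approximately (Theorem~\ref{thm:reduction}).
\item We prove that the latter problem is \np-hard for a polynomial sparsity bound (Theorem~\ref{thm:gap}). The proof hashes a truth assignment along a tree and shows that, in any sparse solution, the hash value at the root nearly determines an assignment.
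\item We conclude that MFD is \np-hard to approximate within $m^\alpha$ for some constant $\alpha>0$ (Theorem~\ref{thm:main}). This holds for both integer and real weights, and it extends to MBD (Corollary~\ref{cor:birkhoff}).
\item We show that prices also give an algorithm: if a relative error $\eta$ is allowed on each arc, then $(10/\eta)\mfd_{\mathbb R}(G,f)$ paths can be found efficiently (Theorem~\ref{thm:algorithm}). A polynomial dependence on $1/\eta$ is unavoidable unless ${\sf P}=\np$.
\end{itemize}

\noindent{\bf Comparison with related work.}
Vatinlen et al.~\cite{VCCM} proved that MFD is strongly \np-hard. Hartman et al.~\cite{HHKRS} proved it \apx-hard, which is, to our knowledge, the strongest inapproximability result known so far. They also gave bicriteria algorithms that decompose a fixed fraction of the total flow; the guarantee of Theorem~\ref{thm:algorithm} holds on each arc separately. C\'aceres et al.~\cite{Width} obtained logarithmic ratios for a class of digraphs that they call width-stable, and for all acyclic digraphs when negative weights are permitted. Grigorjew et al.~\cite{GJMT} gave a ratio that is logarithmic in the flow values and linear in a further parameter of the digraph. Theorem~\ref{thm:main} rules out a ratio polylogarithmic in $m$ and $|f|$ for the general problem. The MBD problem was proved \np-hard by Dufoss\'e and U\c car~\cite{DU}, and Kulkarni et al.~\cite{KLS} studied it when the optimum is small. Neither MFD nor MBD is considered in~\cite{HHMRT}. We use the term ``price'' from that paper, but not its min-max theorem, which needs monotone weights.

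Several other ideas have earlier sources. Imposing linear constraints on one commodity by means of a second one goes back to Even, Itai, and Shamir~\cite{EIS} and Itai~\cite{Itai}. Our labeling systems consist of local distributions in the style of Sherali and Adams~\cite{SA}, and soundness against short lists of labels appears in the work of Barto and Kozik~\cite{BK}. Hash trees are due to Merkle~\cite{Merkle}, and the two levels of our hashing scheme are in the spirit of proof composition~\cite{AS}. We rely on the PCP theorem~\cite{AS,ALMSS} and on the expanders of Guruswami, Umans, and Vadhan~\cite{GUV}. The usual route to large gaps, through proofs with small soundness error~\cite{DFKRS,DHK}, gives subpolynomial factors with those constructions. We need only a constant gap from the PCP theorem.

\medskip
\noindent{\bf Structure of the paper.}
Section~\ref{sec:formulation} introduces labelings and reduces them to flow decompositions. Section~\ref{sec:gap} proves the gap theorem. Section~\ref{sec:approx} derives the hardness results and gives the algorithm, and Section~\ref{sec:conclusion} lists some remaining questions.

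\medskip
\noindent{\bf Remark on notation.}
Logarithms are binary. A \emph{unit arc} is an arc of capacity~$1$. We write $c^+(v)$ and $c^-(v)$ for the total capacities of the arcs leaving and entering a vertex $v$. We use the standard fact that a nonnegative integral $s,t$-flow of value $F$ in an acyclic digraph is a sum of $F$ paths of weight~$1$.

\section{A Formulation in Terms of Sparse Labelings}\label{sec:formulation}

In this section we show how flow decompositions can express the following kind of constraint system.

\begin{definition}
A \emph{labeling system} $\cL$ consists of a finite nonempty set of \emph{views}, a finite set $\Lambda_v$ of \emph{labels} for each view $v$, and a family of sets of labels, called \emph{constraints}. Different views have disjoint sets of labels. The \emph{size} of $\cL$ is the number of views and labels plus the sum of the cardinalities of the constraints.

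A \emph{valid labeling} is a set of labels that contains exactly one label of each view and at most one label of each constraint. An \emph{$(R,\delta)$-labeling} is a nonnegative function $\mu$ on the labels such that
\begin{enumerate}
\item on each $\Lambda_v$, the function $\mu$ is a probability distribution with at most $R$ nonzero values, and
\item $\sum_{a\in S}\mu(a)\le 1+\delta$ for every constraint $S$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:reduction}
Given a labeling system $\cL$ of size $N$ and positive integers $R$ and $1/\delta$, one can construct a flow network $(G,f)$ and a positive integer $k$ with the following properties.
\begin{enumerate}
\item If $\cL$ has a valid labeling, then $\mfd(G,f)\le 3k$.
\item If $\cL$ has no $(R,\delta)$-labeling, then every packing in $(G,f)$ of value at least $|f|-1$ has size greater than $Rk$.
\end{enumerate}
The running time and $|f|$ are bounded by a polynomial in $N$, $R$, and $1/\delta$.
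\end{theorem}

The proof has two stages. We first build a network in which a nearly maximum packing of small size yields a sparse labeling. We then fill the unused capacity with additional flow. Both stages rest on the following notion.

\begin{definition}
The \emph{bottleneck} of a path $P$ in a network $(G,c)$ is $b(P)=\min_{e\in P}c(e)$. The \emph{price} of a packing $\cP$ is
\[
\Pi(\cP)=\sum_{P\in\cP}\frac{a_P}{b(P)}=\sum_{P\in\cP}a_P\max_{e\in P}\frac1{c(e)}\,.
\]
\end{definition}

To see the connection with~\cite{HHMRT}, replace each arc $e$ of a flow network by $f(e)$ parallel copies of weight $1/f(e)$, and order the copies by reachability. A decomposition into paths of weight~$1$ becomes a chain partition, and $\Pi$ is the sum of the maximum weights of its chains. Since $a_P\le b(P)$ for every path of a packing, we have the following.

\begin{observation}\label{obs:price}
The price of a packing is at most its size.
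\end{observation}

The next lemma charges the paths of a packing to an antichain.

\begin{lemma}\label{lem:charging}
Let $e_1,\ldots,e_L$ be distinct arcs leaving the source of a network $(G,c)$, and let $\cP$ be a packing of size at most $KL$ and value at least $c^+(s)-1$. Then, for some $i$, the paths of $\cP$ that begin with $e_i$ and contain no unit arc are at most $K$ in number and have total weight at least $c(e_i)-K-1$.
\end{lemma}

\begin{proof}
The arcs $e_1,\ldots,e_L$ form an antichain, so some $e_i$ lies on at most $K$ paths of $\cP$. These paths have total weight at least $c(e_i)-1$, by the assumption on the value. Their price is at most $K$ by Observation~\ref{obs:price}. A path containing a unit arc contributes its whole weight to the price, so discarding such paths loses weight at most $K$.
\end{proof}

\begin{lemma}\label{lem:packing}
Given $\cL$, $R$, and $\delta$ as in Theorem~\ref{thm:reduction}, one can construct a network $(G,c)$ and positive integers $V$ and $L$ with the following properties.
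\begin{enumerate}
\item If $\cL$ has a valid labeling, then $(G,c)$ has an integral packing of value $V$ and size at most $2L$.
\item If $(G,c)$ has a packing of value at least $V-1$ and size at most $RL$, then $\cL$ has an $(R,\delta)$-labeling.
\end{enumerate}
The running time, the capacities, $V$, and $L$ are polynomial in $N$, $R$, and $1/\delta$.
\end{lemma}

\begin{proof}
Constraints with fewer than two labels are always satisfied, and we discard them. We may assume that some constraint remains, by adding a view with two labels that form a constraint. Let the views be $v_1,\ldots,v_r$, and put
\[
W=R+1+\frac{R+2}{\delta}\,,\qquad L=W\sum_S(|S|-1)\,,\qquad V=L+LW\,,
\]
where the sum is over all constraints.

The network has \emph{hubs} $z_0,\ldots,z_L$, arcs $(s,z_0)$ and $(z_L,t)$ of capacity $L$, and $L$ \emph{modules}. Module $i$ is built as follows, on its own set of new vertices.
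\begin{itemize}
\item There are vertices $p_0,\ldots,p_r$ and arcs $(s,p_0)$ and $(p_r,t)$ of capacity $W$.
\item For each label $a$ of $v_j$ there is a directed path from $p_{j-1}$ to $p_j$, the \emph{lane} of $a$, whose arcs have capacity $W$. If $a$ belongs to $\nu$ constraints, then its lane has $2\nu+1$ arcs. The even-numbered ones are the \emph{test arcs} $e_{a,S}$, one for each constraint $S\ni a$.
\item For each constraint $S$ there is a vertex $u_S$, joined from $z_{i-1}$ by $(|S|-1)W$ parallel unit arcs. For each $a\in S$ there is an arc of capacity $W$ from $u_S$ to the tail of $e_{a,S}$, and there are $W$ parallel unit arcs from the head of $e_{a,S}$ to $z_i$.
\end{itemize}
The digraph is acyclic, $c^+(s)=V$, and $c^+(z_{i-1})=L$ for $1\le i\le L$.

Suppose that a valid labeling is given. In each module, send one path of weight $W$ through the lanes of the chosen labels. Each constraint $S$ has $|S|-1$ labels that are not chosen, and we send $W$ unit paths from $z_{i-1}$ through $u_S$ and $e_{a,S}$ to $z_i$ for each such label $a$. This gives $L$ unit paths from $z_{i-1}$ to $z_i$. Concatenating them over all modules gives $L$ unit paths from $s$ to $t$. The resulting packing has value $V$ and size at most $2L$.

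Conversely, let $\cP$ have value at least $V-1$ and size at most $RL$. Apply Lemma~\ref{lem:charging} to the $L$ arcs of the form $(s,p_0)$. We obtain a module $i$ and a set $\mathcal Q$ of at most $R$ paths that enter it through $(s,p_0)$, avoid unit arcs, and have total weight $\omega\ge W-R-1>0$. Each path of $\mathcal Q$ traverses exactly one lane of every view. Let $\mu(a)$ be the total weight of the paths of $\mathcal Q$ in the lane of $a$, divided by $\omega$. On each view this is a probability distribution with at most $R$ nonzero values.

A path that avoids $z_{i-1}$ either ends with the arc $(p_r,t)$ of a module $j<i$, or begins with the arc $(s,p_0)$ of a module $j\ge i$. These $L$ arcs have total capacity $LW$. Hence the paths through $z_{i-1}$ have total weight at least $L-1$. As $c^+(z_{i-1})=L$, the paths through a vertex $u_S$ of module $i$ have total weight at least $(|S|-1)W-1$. None of them is in $\mathcal Q$. Each of them uses a test arc $e_{a,S}$ with $a\in S$, since this is the only arc leaving the tail of $e_{a,S}$. These test arcs have total capacity $|S|W$, so $\omega\sum_{a\in S}\mu(a)\le W+1$. Therefore
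\[
\sum_{a\in S}\mu(a)\le\frac{W+1}{W-R-1}=1+\delta\,.\qedhere
\]
\end{proof}

The second stage turns capacities into a flow.

\begin{lemma}\label{lem:saturation}
Given a network $(G,c)$ and positive integers $V$ and $K$, one can construct a flow network $(G',f)$ and a positive integer $M$ with the following properties.
\begin{enumerate}
\item If $(G,c)$ has an integral packing of value $V$ and size at most $k_0$, then $\mfd(G',f)\le M(k_0+1)$.
\item If $(G',f)$ has a packing of value at least $|f|-1$ and size at most $KM$, then $(G,c)$ has a packing of value at least $V-1$ and size at most $K$.
\end{enumerate}
The running time and $|f|$ are polynomial in the size of $G$, the capacities, $V$, and $K$.
\end{lemma}

\begin{proof}
Put $\lambda=K+1$. For each vertex $v$ of $G$ let
\[
\ex(v)=\lambda\bigl(c^+(v)-c^-(v)-V\cdot[v=s]+V\cdot[v=t]\bigr),
\]
where a bracket is $1$ if its condition holds and $0$ otherwise. These numbers sum to zero. Put $M=1+\sum_v\max\{\ex(v),0\}$.

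The network $(G',f)$ has a source $s'$, a sink $t'$, hubs $z_0,\ldots,z_M$, and arcs $(s',z_0)$ and $(z_M,t')$ of capacity $M$. For each $i\in\{1,\ldots,M\}$ it also has:
\begin{itemize}
\item a copy of $G$ with capacities $\lambda c$, in which the copy of $v$ is denoted by $v^i$;
\item arcs $(s',s^i)$ and $(t^i,t')$ of capacity $\lambda V$, and a unit arc $(z_{i-1},z_i)$;
\item $\ex(v)$ unit arcs from $z_{i-1}$ to $v^i$ if $\ex(v)>0$, and $-\ex(v)$ unit arcs from $v^i$ to $z_i$ if $\ex(v)<0$.
\end{itemize}
The digraph is acyclic. Conservation holds at each $v^i$ by the definition of $\ex(v)$, and each hub has entering and leaving capacity $M$. Thus $(G',f)$ is a flow network, with $|f|=M+M\lambda V$.

Given a packing as in the first statement, multiply its weights by $\lambda$ and place it in each copy of $G$, extended by $(s',s^i)$ and $(t^i,t')$. This uses at most $Mk_0$ paths. What remains of $f$ is a nonnegative integral flow of value $M$, which is a sum of $M$ unit paths.

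For the second statement, apply Lemma~\ref{lem:charging} to the arcs $(s',s^i)$. For some $i$ we obtain at most $K$ paths that begin with $(s',s^i)$, avoid unit arcs, and have total weight at least $\lambda V-K-1=\lambda(V-1)$. These paths can leave the $i$th copy only through $(t^i,t')$. Restricting them to the copy and dividing their weights by $\lambda$ gives the required packing.
\end{proof}

It remains to combine the two stages.

\begin{restatedA}
Given a labeling system $\cL$ of size $N$ and positive integers $R$ and $1/\delta$, one can construct a flow network $(G,f)$ and a positive integer $k$ with the following properties.
\begin{enumerate}
\item If $\cL$ has a valid labeling, then $\mfd(G,f)\le 3k$.
\item If $\cL$ has no $(R,\delta)$-labeling, then every packing in $(G,f)$ of value at least $|f|-1$ has size greater than $Rk$.
\end{enumerate}
The running time and $|f|$ are bounded by a polynomial in $N$, $R$, and $1/\delta$.
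\end{restatedA}

\begin{proof}
Apply Lemma~\ref{lem:packing}, and then Lemma~\ref{lem:saturation} with $K=RL$. Put $k=ML$. A valid labeling gives an integral decomposition of size at most $M(2L+1)\le 3k$. A packing of value at least $|f|-1$ and size at most $Rk=KM$ gives a packing of value at least $V-1$ and size at most $RL$ in the first network, and hence an $(R,\delta)$-labeling.
\end{proof}

\section{A Polynomial Gap Theorem for Sparse Labelings}\label{sec:gap}

This section concerns labeling systems only and makes no use of flows. Its goal is the following result.

\begin{theorem}\label{thm:gap}
There is a positive integer $C$ for which the following problem is \np-hard. Given an integer $n\ge16$ in unary and a labeling system of size at most $n^C$, distinguish the case that the system has a valid labeling from the case that it has no $(n,n^{-C})$-labeling.
\end{theorem}

We start from the PCP theorem, in the following form.

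\begin{theorem}[\cite{AS,ALMSS}]\label{thm:pcp}
There is a constant $\kappa>0$ such that it is \np-hard to distinguish satisfiable $3$-CNF formulas from those in which every assignment violates at least a $\kappa$ fraction of the clauses.
\end{theorem}

Here is the plan. The views will hold hash values of an assignment, computed along a tree whose leaves are the variables. If a distribution is sparse and does not depend on the seed of the hash function, then hashing it loses almost no information. The value at the root should therefore determine most of the leaves.

The difficulty is the number of seeds. A hash value has $\Theta(\log n)$ bits and each level needs a fresh seed of $\Theta(\log\log n)$ bits. For a system of polynomial size, the tree must thus have depth $O(\log n/\log\log n)$, and so unbounded degree. The children of a node then do not fit into one view, and they have no joint distribution to begin with. We construct such a distribution by a second round of hashing, whose seeds are used at that node only.

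\subsection{An Additive Hash Family}

Fix $n\ge16$. Let $h$ be the power of $2$ with $\log n\le h<2\log n$, and put
\[
q=h^7,\qquad \varepsilon=h^{-3},\qquad D=\lceil\sqrt h\,\rceil\,.
\]
Let $\ell$ and $d$ be the least integers with $h^\ell\ge n$ and $D^d\ge n$, and let $\Sigma=\F_q^{\ell}$. Note that $\ell\le h$, $d\le h$, $2\le D\le h$, and $h\le D^2\le4h$. Moreover,
\begin{equation}\label{eq:sizes}
|\Sigma|<(hn)^7,\qquad q^d\le D^{14d}<(Dn)^{14},\qquad q^D=2^{O(\sqrt h\log h)}=n^{o(1)}.
\end{equation}

Identify $\Sigma^D$ with the polynomials over $\F_q$ of degree less than $D\ell$. Let $E$ be an irreducible polynomial of degree $D\ell$ over $\F_q$. Since the characteristic is $2$, it can be found in deterministic polynomial time~\cite{Shoup}. For a \emph{seed} $y\in\F_q$, define $\Gamma_y:\Sigma^D\to\Sigma$ by
\[
\Gamma_y(z)=\bigl(z(y),\ (z^h\bmod E)(y),\ \ldots,\ (z^{h^{\ell-1}}\bmod E)(y)\bigr).
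\]
As $h$ is a power of the characteristic, each $\Gamma_y$ is $\F_2$-linear; this was also observed by Cheraghchi~\cite{Cheraghchi}. The expansion theorem for these maps reads as follows.

\begin{theorem}[Guruswami, Umans, and Vadhan {\cite[Theorem 3.3]{GUV}}]\label{thm:guv}
For every set $Z\subseteq\Sigma^D$ with $|Z|\le h^\ell$,
\[
\bigl|\{(y,\Gamma_y(z)):y\in\F_q,\ z\in Z\}\bigr|\ \ge\ \bigl(q-(D\ell-1)(h-1)\ell\bigr)\,|Z|\,.
\]
\end{theorem}

With our parameters $(D\ell-1)(h-1)\ell\le h^4=\varepsilon q$. The next lemma is the familiar passage from lossless expanders to lossless condensers (see~\cite{TUZ}), and we include its short proof.

\begin{lemma}\label{lem:decode}
Let $\nu$ be a distribution on $\Sigma^D$ with at most $n$ nonzero values. There are maps $\Psi_y:\Sigma\to\Sigma^D$ such that the average over $y\in\F_q$ of $\Pr_{z\sim\nu}[\Psi_y(\Gamma_y(z))\ne z]$ is at most $\varepsilon$.
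\end{lemma}

\begin{proof}
List the support as $z_1,\ldots,z_k$, with probabilities $p_1\ge\cdots\ge p_k$, and put $p_{k+1}=0$. Let $\Psi_y(w)$ be the first $z_j$ with $\Gamma_y(z_j)=w$, and arbitrary if there is none. Let $\beta_j$ be the fraction of seeds $y$ for which $\Psi_y(\Gamma_y(z_j))\ne z_j$. For $Z=\{z_1,\ldots,z_j\}$, the set in Theorem~\ref{thm:guv} has exactly $q\sum_{i\le j}(1-\beta_i)$ elements. Hence $\sum_{i\le j}\beta_i\le\varepsilon j$, and
\[
\sum_jp_j\beta_j=\sum_j(p_j-p_{j+1})\sum_{i\le j}\beta_i\le\varepsilon\sum_jj\,(p_j-p_{j+1})=\varepsilon\,.\qedhere
\]
\end{proof}

\subsection{The Labeling System of a Formula}

Let $\varphi$ be a $3$-CNF formula with $n$ variables and at most $n$ clauses. We define a set of $\F_2$-linear maps $\F_2^n\to\Sigma$, called \emph{registers}. Applying $\Gamma_y$ to a $D$-tuple of such maps means composing with it, which again gives a linear map. Registers that are equal as maps are identified.

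The first registers are the \emph{tags}. For $0\le j\le d$, $\sigma\in\F_q^j$, and $1\le i\le D^{d-j}$ there is a tag $t^\sigma_i$ of level $j$. At level $0$, the tag with index $i\le n$ is the \emph{variable register} $x\mapsto(x_i,0,\ldots,0)$, which we denote by $X_i$. The other tags of level $0$ are zero. The higher tags are given by
\[
t^{(\sigma,y)}_i=\Gamma_y\bigl(t^\sigma_{(i-1)D+1},\ldots,t^\sigma_{iD}\bigr).
\]
We call the $D$-tuple on the right a \emph{block}. For each block $(g_1,\ldots,g_D)$ we add two kinds of registers:
\begin{itemize}
\item the \emph{partial sums} $\Gamma_y(g_1,\ldots,g_i,0,\ldots,0)$, for all $y\in\F_q$ and $1\le i\le D$;
\item the \emph{running hashes} $r_1=g_1$ and $r_i=\Gamma_{y_i}(r_{i-1},g_i,0,\ldots,0)$, for $2\le i\le D$ and all choices of $y_2,\ldots,y_D\in\F_q$.
\end{itemize}
There are at most $d\,D^dq^d$ blocks, and each adds at most $Dq+Dq^D$ registers. By~\eqref{eq:sizes}, the number of registers is polynomial in $n$.

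The labeling system $\cL_\varphi$ is defined as follows.
\begin{itemize}
\item The views are the nonempty sets $T$ of at most four registers.
\item The labels of $T$ are the tuples $(g(x))_{g\in T}$, where $x\in\F_2^n$ satisfies every clause of $\varphi$ whose variable registers all belong to $T$.
\item For all views $T'\subsetneq T$ and every label $b$ of $T'$ there is a constraint
\[
S_{T,T',b}=\{a\in\Lambda_T: a|_{T'}=b\}\cup(\Lambda_{T'}\setminus\{b\})\,.
\]
\end{itemize}
To list the labels of $T$, we go through the at most $|\Sigma|^4$ tuples, check the relevant clauses on the tuple itself, and solve a linear system over $\F_2$. Thus $\cL_\varphi$ is constructed in time polynomial in $n$. Observe that a label of $T$ restricts to a label of every view $T'\subseteq T$. It also satisfies every identity that holds among the registers of $T$.

\begin{lemma}\label{lem:complete}
If $\varphi$ is satisfiable, then $\cL_\varphi$ has a valid labeling.
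\end{lemma}

\begin{proof}
Let $x$ satisfy $\varphi$, and choose the label $(g(x))_{g\in T}$ for every view $T$. If $b$ is the label chosen for $T'$, then the only chosen label in $S_{T,T',b}$ is that of $T$. Otherwise it is that of $T'$.
\end{proof}

\subsection{From a Sparse Labeling to an Assignment}

Put $\delta=\varepsilon/|\Sigma|^4$, and let $\mu$ be an $(n,\delta)$-labeling of $\cL_\varphi$. We write $\mu_T$ for its distribution on the labels of $T$, and we regard the registers of $T$ as random variables under $\mu_T$.

The constraint $S_{T,T',b}$ says that $\mu_T(a|_{T'}=b)\le\mu_{T'}(b)+\delta$. Let $\mathcal E$ be an event that depends only on the registers of $T'$. Summing over the labels $b$ in $\mathcal E$, and then over those outside it, we obtain
\begin{equation}\label{eq:transfer}
|\mu_T(\mathcal E)-\mu_{T'}(\mathcal E)|\le\varepsilon\qquad\text{whenever }T'\subseteq T.
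\end{equation}
In words, moving an event between a view and a subview costs at most $\varepsilon$. For registers $r$ and $g$, let
\[
\err(r,g)=\min_{F:\Sigma\to\Sigma}\ \mu_{\{r,g\}}\bigl(g\ne F(r)\bigr)
\]
be the error in predicting $g$ from $r$.

\begin{lemma}\label{lem:triangle}
All registers $r,r',g$ satisfy $\err(r,g)\le\err(r,r')+\err(r',g)+3\varepsilon$.
\end{lemma}

\begin{proof}
Let $F$ and $F'$ attain $\err(r,r')$ and $\err(r',g)$. In the view $\{r,r',g\}$, the event $g\ne F'(F(r))$ implies that $r'\ne F(r)$ or $g\ne F'(r')$. Apply~\eqref{eq:transfer} to each of these three events.
\end{proof}

The main step is to show that one level of the tree loses little.

\begin{lemma}\label{lem:block}
For every block $(g_1,\ldots,g_D)$ and every $i\in\{1,\ldots,D\}$,
\[
\frac1q\sum_{y\in\F_q}\err\bigl(\Gamma_y(g_1,\ldots,g_D),\,g_i\bigr)\le12D^2\varepsilon\,.
\]
\end{lemma}

\begin{proof}
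We first find a single register that predicts the whole block. Let $r_1=g_1$, and suppose that the running hash $r_{j-1}$ has been chosen. Under $\mu_{\{r_{j-1},g_j\}}$, the tuple $z=(r_{j-1},g_j,0,\ldots,0)$ takes at most $n$ values. By Lemma~\ref{lem:decode}, there are a seed $y_j$ and a map $\Psi$ such that $\Psi(\Gamma_{y_j}(z))\ne z$ has probability at most $\varepsilon$. Let $r_j$ be the running hash with this seed. Every label of the view $\{r_{j-1},g_j,r_j\}$ satisfies $r_j=\Gamma_{y_j}(z)$, so in this view $\Psi(r_j)\ne z$ has probability at most $2\varepsilon$. One more application of~\eqref{eq:transfer} gives
\[
\err(r_j,r_{j-1})\le3\varepsilon\qquad\text{and}\qquad\err(r_j,g_j)\le3\varepsilon\,.
\]
Put $r=r_D$. Each $g_j$ is reached from $r$ in at most $D$ such steps. By Lemma~\ref{lem:triangle}, there are maps $F_1,\ldots,F_D$ with
\begin{equation}\label{eq:predict}
\mu_{\{r,g_j\}}\bigl(g_j\ne F_j(r)\bigr)\le6D\varepsilon\qquad(1\le j\le D).
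\end{equation}
Let $F=(F_1,\ldots,F_D)$. Neither $r$ nor $F$ depends on the seed $y$ in the statement.

Next we show that, for each $y$, the hash of the block agrees with the hash of its prediction. Let $s_j=\Gamma_y(g_1,\ldots,g_j,0,\ldots,0)$ be the partial sums, and put
\[
\theta_j=\mu_{\{r,s_j\}}\bigl(s_j\ne\Gamma_y(F_1(r),\ldots,F_j(r),0,\ldots,0)\bigr).
\]
By linearity, $s_j=s_{j-1}+\Gamma_y(0,\ldots,0,g_j,0,\ldots,0)$ for $j\ge2$, with $g_j$ in position $j$. This identity holds for every label of the view $\{r,s_{j-1},g_j,s_j\}$. In that view, the event defining $\theta_j$ therefore implies the event defining $\theta_{j-1}$ or the event $g_j\ne F_j(r)$. By~\eqref{eq:transfer} and~\eqref{eq:predict}, we get $\theta_j\le\theta_{j-1}+6D\varepsilon+3\varepsilon$. In the same way, the view $\{r,g_1,s_1\}$ gives $\theta_1\le6D\varepsilon+2\varepsilon$. Hence
\begin{equation}\label{eq:hash}
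\mu_{\{r,s_D\}}\bigl(s_D\ne\Gamma_y(F(r))\bigr)\le D(6D+3)\varepsilon\,.
\end{equation}

Finally, let $\nu$ be the distribution of $F(r)$ under $\mu_{\{r\}}$. It takes at most $n$ values and does not depend on $y$. Let $\Psi_y$ be the maps given by Lemma~\ref{lem:decode}, and let $\varepsilon_y$ be their failure probabilities, whose average is at most $\varepsilon$. In the view $\{r,s_D,g_i\}$, the $i$th coordinate of $\Psi_y(s_D)$ equals $g_i$ unless
\[
s_D\ne\Gamma_y(F(r)),\qquad\text{or}\qquad\Psi_y(\Gamma_y(F(r)))\ne F(r),\qquad\text{or}\qquad g_i\ne F_i(r)\,.
\]
Using~\eqref{eq:predict}, \eqref{eq:hash}, and four applications of~\eqref{eq:transfer}, we obtain
\[
\err(s_D,g_i)\le D(6D+3)\varepsilon+\varepsilon_y+6D\varepsilon+4\varepsilon\,.
\]
The average over $y$ is at most $(6D^2+9D+5)\varepsilon$, which is at most $12D^2\varepsilon$ since $D\ge2$.
\end{proof}

\begin{lemma}\label{lem:sound}
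If $\cL_\varphi$ has an $(n,\delta)$-labeling, then some assignment violates at most a $154/\log n$ fraction of the clauses of $\varphi$.
\end{lemma}

\begin{proof}
Choose $\sigma=(y_1,\ldots,y_d)\in\F_q^d$ uniformly at random, and let $\rho=t^\sigma_1$ be the corresponding tag of level $d$. Fix a variable $i$ and consider the tags
\[
g^{(j)}=t^{(y_1,\ldots,y_j)}_{\lceil i/D^j\rceil}\qquad(0\le j\le d),
\]
so that $g^{(0)}=X_i$ and $g^{(d)}=\rho$. The tag $g^{(j)}$ is obtained by applying $\Gamma_{y_j}$ to a block that contains $g^{(j-1)}$ and depends only on $y_1,\ldots,y_{j-1}$. By Lemma~\ref{lem:block}, the expectation of $\err(g^{(j)},g^{(j-1)})$ is at most $12D^2\varepsilon$. Lemma~\ref{lem:triangle} then gives
\[
\mathbb E_\sigma\,\err(\rho,X_i)\le d\,(12D^2+3)\,\varepsilon\le h\cdot51h\cdot h^{-3}=51/h\,.
\]

Let $F^\sigma_i$ attain $\err(\rho,X_i)$. Draw a value of $\rho$ from $\mu_{\{\rho\}}$, and define an assignment $\xi$ by setting $\xi_i=1$ if $F^\sigma_i(\rho)=(1,0,\ldots,0)$ and $\xi_i=0$ otherwise. Fix a clause, and let $T$ be the view formed by $\rho$ and the variable registers of the clause. Every label of $T$ satisfies the clause. Thus, in this view, $\xi$ can violate the clause only if $X_i\ne F^\sigma_i(\rho)$ for one of its variables $i$. By~\eqref{eq:transfer}, and averaging over $\sigma$, the probability that $\xi$ violates the clause is at most $3\cdot51/h+4\varepsilon\le154/h$. The lemma follows by linearity of expectation, since $h\ge\log n$.
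\end{proof}

We can now complete the proof of the gap theorem.

\begin{restatedB}
There is a positive integer $C$ for which the following problem is \np-hard. Given an integer $n\ge16$ in unary and a labeling system of size at most $n^C$, distinguish the case that the system has a valid labeling from the case that it has no $(n,n^{-C})$-labeling.
\end{restatedB}

\begin{proof}
Let $\varphi$ be an instance of the problem in Theorem~\ref{thm:pcp}. Add unused variables until their number $n$ is at least $16$, is at least the number of clauses, and satisfies $154/\log n<\kappa$. By~\eqref{eq:sizes}, there is a constant $C$ such that both $1/\delta$ and the size of $\cL_\varphi$ are at most $n^C$. Every $(n,n^{-C})$-labeling is then an $(n,\delta)$-labeling. If $\varphi$ is satisfiable, then Lemma~\ref{lem:complete} gives a valid labeling. If every assignment violates at least a $\kappa$ fraction of the clauses, then Lemma~\ref{lem:sound} excludes an $(n,n^{-C})$-labeling.
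\end{proof}

\section{Limits and Possibilities of Approximation}\label{sec:approx}

We now return to flows, treating first the lower bounds and then the algorithm.

\subsection{Hardness Results}

Our main result holds even against packings that miss one unit of flow.

\begin{theorem}\label{thm:main}
There is a constant $\alpha>0$ for which the following problem is \np-hard. Given a positive integer $k$ and a flow network $(G,f)$ with $m$ arcs, no parallel arcs, and $|f|\le m$, distinguish between the following cases:
\begin{enumerate}
\item $\mfd(G,f)\le k$;
\item every packing of value at least $|f|-1$ has size greater than $m^\alpha k$.
\end{enumerate}
Consequently, unless ${\sf P}=\np$, neither $\mfd(G,f)$ nor $\mfd_{\mathbb R}(G,f)$ can be approximated within a factor of $m^\alpha$ in polynomial time.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:reduction}, with $R=n$ and $\delta=n^{-C}$, to an instance of the problem in Theorem~\ref{thm:gap}. Let $k_0$ be the resulting integer, and put $k=3k_0$. Subdivide every arc once, and then subdivide further until $m\ge|f|$. This removes parallel arcs and does not affect packings. We have $m\le n^{C'}$ for a constant $C'$.

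If the labeling system has a valid labeling, then $\mfd(G,f)\le k$. If it has no $(n,n^{-C})$-labeling, then every packing of value at least $|f|-1$ has size greater than $nk/3$. Since $n/3\ge\sqrt n\ge m^{1/(2C')}$, we may take $\alpha=1/(2C')$. The last assertion follows because $\mfd_{\mathbb R}\le\mfd$ and every decomposition has value $|f|$.
\end{proof}

A standard encoding of paths by permutations transfers the bound to matrices.

\begin{corollary}\label{cor:birkhoff}
Unless ${\sf P}=\np$, the MBD problem on $N\times N$ matrices cannot be approximated within a factor of $N^{\alpha/2}$ in polynomial time.
\end{corollary}

\begin{proof}
Let $(G,f)$ be as in Theorem~\ref{thm:main}, with isolated vertices removed, and let $N\le2m\le m^2$ be its number of vertices. Define a matrix $X$ indexed by the vertices as follows. Put $X_{uv}=f(u,v)/|f|$ for each arc $(u,v)$, put $X_{ts}=1$, and put $X_{vv}=1-f^+(v)/|f|$ for $v\notin\{s,t\}$. All other entries are zero. Since $G$ is acyclic, $f^+(v)\le|f|$ for all $v$. Together with conservation, this shows that $X$ is doubly stochastic.

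A permutation supported on the positive entries of $X$ maps $t$ to $s$. As $G$ is acyclic, its only nontrivial cycle is an $s,t$-path followed by $(t,s)$. Comparing off-diagonal entries, we see that a representation of $X$ as a convex combination of $j$ permutation matrices gives a decomposition of $f$ of size $j$. Conversely, a decomposition of size $j$ gives such a representation, because the diagonal entries are determined by the row sums. The optimum for $X$ is therefore $\mfd_{\mathbb R}(G,f)$, and $N^{\alpha/2}\le m^\alpha$.
\end{proof}

\subsection{Approximating Every Arc via Prices}

Let $\Pi(G,f)$ be the minimum price of a decomposition of $(G,f)$. By Observation~\ref{obs:price}, we have $\Pi(G,f)\le\mfd_{\mathbb R}(G,f)\le m$. This lower bound on the size can be matched up to a constant factor if a constant relative error is allowed.

\begin{theorem}\label{thm:algorithm}
Given a flow network $(G,f)$ and a rational $\eta\in(0,1]$, one can find, in time polynomial in the input length and $1/\eta$, a packing of size at most $(10/\eta)\,\Pi(G,f)$ in which every arc $e$ has load at least $(1-\eta)f(e)$.
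\end{theorem}

\begin{proof}
For $0\le j\le\log\max_ef(e)$, let $E_j$ be the set of arcs $e$ with $f(e)\ge2^j$. Solve the linear program that minimizes $\sum_j|g_j|/2^j$ over nonnegative real $s,t$-flows $g_j$, where $g_j$ is supported on $E_j$, has value $|g_j|$, and $\sum_jg_j=f$. Any decomposition gives a feasible solution, in which $g_j$ collects the paths with $2^j\le b(P)<2^{j+1}$. Hence the optimum is at most $2\Pi(G,f)$.

Put $Q=\lceil4/\eta\rceil\le5/\eta$. For each $j$, consider the flow $Qg_j/2^j$. By the integrality theorem for flows with lower and upper bounds, we can round it up or down on each arc so as to obtain an integral flow whose value is no larger. Write this flow as a sum of unit paths, and give each of them weight $2^j/Q$. The total number of paths is at most $Q\sum_j|g_j|/2^j\le(10/\eta)\Pi(G,f)$.

Rounding the $j$th flow changes the load only on $E_j$, and by at most $2^j/Q$. The load of an arc $e$ therefore differs from $f(e)$ by at most $\sum_{j:\,2^j\le f(e)}2^j/Q\le2f(e)/Q$. Divide all weights by $1+2/Q$ and merge equal paths. Each load is then at most $f(e)$ and at least $\frac{Q-2}{Q+2}f(e)\ge(1-\eta)f(e)$.
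\end{proof}

The factor $10/\eta$ cannot be replaced by a subpolynomial function of $1/\eta$.

\begin{corollary}
Unless ${\sf P}=\np$, no algorithm running in time polynomial in the input length and $1/\eta$ always finds a packing of size at most $\eta^{-\alpha}\mfd(G,f)$ in which every arc $e$ has load at least $(1-\eta)f(e)$.
\end{corollary}

\begin{proof}
Run such an algorithm with $\eta=1/m$ on the instances of Theorem~\ref{thm:main}. Since $|f|\le m$, it returns a packing of value at least $|f|-1$. The size of this packing is at most $m^\alpha k$ in the first case and greater than $m^\alpha k$ in the second.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that minimum flow decompositions and minimum Birkhoff--von Neumann decompositions are \np-hard to approximate within polynomial factors. For flows, the hardness lies in accounting for the last small fraction of each arc: all but an $\eta$ fraction can be handled with $O(1/\eta)$ times the optimal number of paths. The price of a packing appears on both sides.

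Our constant $\alpha$ is small and we have not tried to optimize it. The main remaining question is to determine the right exponent, and in particular whether MFD has an $m^{1-\gamma}$-approximation for some $\gamma>0$. It would also be interesting to know: i) how well MFD can be approximated on digraphs of bounded width, since the width of our instances is polynomially large; and ii) whether Theorem~\ref{thm:gap} remains true when only the supports of the local distributions, and not their probabilities, are required to be consistent.

\end{document}
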